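\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Cc}{\mathcal{C}}

\title{Counting singular real curves\\ by inclusion--exclusion and sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of C.-L.~Simon's two main counting theorems on singular real curves. The algebraic equation for analytic chord diagrams comes from one inclusion--exclusion. The bound $o(12^{d^2})$ on the number of topological types of plane curves of degree $d$ comes from B\'ezout's theorem and a geometric series, and it holds for disconnected curves too.

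\paragraph{Keywords:} Real algebraic curve, chord diagram, cluster method, pencil of lines.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Simon \cite{Sim} counts the topological configurations of singular real curves, first near a point and then in the whole projective plane. We reprove the two theorems stated in the introduction of that paper. The two proofs are independent of each other and use no result of \cite{Sim}. We do not revisit its realization results or its exact count of curves on the sphere.

\subsection*{Local enumeration: analytic singularities}

Each real branch of a plane analytic singularity meets a small circle twice. This pairs off finitely many points of the circle, and the chord diagrams that arise are called \emph{analytic}. Let $A_n$ be the number of analytic diagrams with $n$ chords, rooted at one of their $2n$ points.

\begin{thmA}
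The series $A=\sum_{n\ge0}A_nz^n$ satisfies
\begin{equation}\label{sextic}
(z^3+z^2)A^6-z^2A^5-4zA^4+(8z+2)A^3-(4z+6)A^2+6A-2=0.
\end{equation}
Moreover $A_n\sim a_0\,n^{-3/2}\alpha^{-n}$, with $4<10^3a_0<5$ and $15.792395<\alpha^{-1}<15.792396$. The sequence begins
\[1,\ 1,\ 3,\ 15,\ 105,\ 923,\ 9417,\ 105815,\ 1267681,\ 15875631,\ 205301361.\]
\end{thmA}

Like \cite{Sim}, we start from the description of analytic diagrams in \cite{Ghy,GS}. The proof in \cite{Sim} then uses the existence and uniqueness of Cunningham's split decomposition, as \cite{CFL} does for distance-hereditary graphs. It lifts the decomposition from graphs to diagrams and solves a system of three equations for the resulting decorated trees.

We use no decomposition tree. With one exception, every connected diagram has two non-root chords that are neighbours twice. Inclusion--exclusion over such pairs shows that the series of connected diagrams is the compositional inverse of
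\[\frac{u}{(1+u)^2}-\frac{2u^2}{1+u}.\]
This parametrizes \eqref{sextic} rationally, so that the constants can be checked by hand. The technique is the cluster method of Goulden and Jackson \cite{GJ}. That signed counts give compositional inverses is known for trees, by work of Parker, Loday \cite{Lod} and Dotsenko \cite{Dot}. Our contribution is to find the clusters directly in the diagrams.

\subsection*{Global enumeration: algebraic curves}

Let $N(d)$ be the number of topological types of real algebraic curves of degree at most $d$ in $\RP$. Let $Cal_{\RP}(d)$ count those of degree $d$ whose real locus is connected.

\begin{thmB}
For every $d\ge1$ we have $N(d)\le 20\,(d+1)\,2^d\,12^{d(d-1)}$. In particular
\[Cal_{\RP}(d)=o\bigl(12^{d^2}\bigr),\]
and this remains true if the curves are rooted at a half-edge.
\end{thmB}

The argument of \cite{Sim} combines an exponential bound for $A_n$, Tutte's census of slicings, a passage from $\RP$ to the sphere, and the Pl\"ucker formulas. We need none of these. A point of multiplicity $m$ uses at least $m(m-1)$ of the $d(d-1)$ intersections of the curve with a polar. This quadratic cost lets us allow \emph{all} chord diagrams at the singular points.

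We write the curve as a word by sweeping it with a pencil of lines, a standard encoding (see \cite{Ore}). We then sort commuting letters, as in the normal form of Anisimov and Knuth \cite{AK}. Earlier bounds of the form $e^{O(d^2)}$ include Knuth's for pseudoline arrangements \cite{Knu} and that of Orevkov and Kharlamov for smooth curves \cite{OK}. The latter also show that $\log N(d)$ is at least of order $d^2$.

\section{Preliminary notions}

\subsection{Local topology: chord diagrams}

\paragraph{Words and graphs.}
A \emph{chord diagram} is a cyclic word in which each letter occurs twice, up to renaming the letters. Rooting it amounts to choosing a first letter, which gives a linear word. The chord of that letter is the \emph{root}. The \emph{interlace graph} has the chords as vertices, two being adjacent when their letters alternate. Connectedness and components of a diagram refer to this graph.

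\paragraph{Motifs.}
The four \emph{motifs} are the isolated chord $aa$, the fork $aba$, the crossed twins $ab\cdots ab$ and the nested twins $ab\cdots ba$. The next theorem translates analyticity into combinatorics.

\begin{Thm}[Ghys \cite{Ghy}, Ghys--Simon \cite{GS}]\label{ghys}\leavevmode
\begin{enumerate}
\item[(i)] The empty diagram is analytic, and every other analytic diagram contains a motif. A diagram containing a motif is analytic if and only if it is analytic after the chord $a$ of that motif is deleted.
\item[(ii)] A diagram is analytic if and only if its interlace graph has no induced house, gem, domino, or cycle of length at least five.
\end{enumerate}
\end{Thm}

From (ii) we only use that the forbidden graphs are connected: \emph{a diagram is analytic if and only if all its components are}.

\begin{Lem}\label{delete}
Let $D$ have at least three chords, and let $D'$ be obtained by deleting the chord $a$ of a fork or of a pair of twins. Then $D$ is connected and analytic if and only if $D'$ is.
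\end{Lem}

\begin{proof}
Either $b$ is the only neighbour of $a$ in the interlace graph, or $a$ and $b$ have the same neighbours outside $\{a,b\}$. As $D'$ has at least two chords, connectedness is unaffected in both cases. Analyticity is Theorem~\ref{ghys}(i).
\end{proof}

\subsection{Singular inversion}

We use the following standard result for the asymptotics.

\begin{Thm}[{\cite[Theorems VI.4 and VI.6]{FS}}]\label{inversion}
Let $\psi$ be a power series whose coefficients are all positive. Suppose that $\psi(\tau)=\tau\psi'(\tau)$ for some $\tau>0$ inside its disc of convergence. Then the solution of $u=z\psi(u)$ has radius of convergence $\alpha=\tau/\psi(\tau)$ and extends to a $\Delta$-domain at $\alpha$, where
\[u(z)=\tau-\sqrt{2\psi(\tau)/\psi''(\tau)}\,\sqrt{1-z/\alpha}+O(1-z/\alpha).\]
A function analytic in such a domain, with an expansion $c_0-c_1\sqrt{1-z/\alpha}+O(1-z/\alpha)$ and $c_1\neq0$, has coefficients asymptotic to $c_1n^{-3/2}\alpha^{-n}/(2\sqrt\pi)$.
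\end{Thm}

\section{Combinatorics: analytic diagrams}

\subsection{Enumeration of connected rooted diagrams}

Let $\Cc$ be the class of connected rooted analytic diagrams with at least two chords, written as linear words. Let $|D|$ be the number of non-root chords of $D$, and put $C(u)=\sum_{D\in\Cc}u^{|D|}$.

\paragraph{Bonds.}
A \emph{gap} is the space between two consecutive letters. A \emph{bond} of $D\in\Cc$ is a pair of distinct non-root chords that are neighbours across two gaps. Since $D$ is connected, no nonempty run of consecutive non-root letters is a diagram by itself. So $aa$ does not occur, and two non-root chords are never neighbours across three gaps. The bonds are thus exactly the forks and the pairs of twins that do not involve the root.

The first lemma parallels a familiar property of distance-hereditary graphs \cite{BM}.

\begin{Lem}\label{exists}
The only diagram of $\Cc$ without a bond is $rara$.
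\end{Lem}

\begin{proof}
We show by induction that a connected analytic diagram with at least three chords has a motif avoiding any prescribed chord $r$. With three chords, the diagram is one of
\[rabrab,\qquad rabrba,\qquad rabarb,\qquad rbraba,\]
and $a,b$ form a motif.

With more chords, Theorem~\ref{ghys}(i) gives a fork or a pair of twins, on chords $a,b$. We are done unless $r\in\{a,b\}$. In that case delete $a$. By Lemma~\ref{delete} and induction, the remaining diagram has a motif avoiding $b$. Restoring $a$ only inserts letters next to those of $b$, so this motif survives. It avoids both $a$ and $b$.
\end{proof}

\paragraph{Clusters.}
Mark an arbitrary set $S$ of bonds of $D\in\Cc$, and view it as a graph on the non-root chords. Its components, including single chords, are the \emph{clusters} of $(D,S)$.

\begin{Lem}\label{clusters}
The letters of a cluster form two blocks of consecutive letters. Read from left to right, the blocks have exactly one of the shapes
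\begin{align*}
X_m&=(a_1\cdots a_m\mid a_1\cdots a_m), && m\ge2,\\
Y_m&=(a_1\cdots a_m\mid a_m\cdots a_1), && m\ge2,\\
Z_{i,j}&=(a_i\cdots a_1\,b\,a_1\cdots a_i\mid c_j\cdots c_1\,b\,c_1\cdots c_j), && i,j\ge0.
\end{align*}
The marked bonds of the cluster are the pairs of neighbours inside a block. In particular it has one marked bond fewer than it has chords.
\end{Lem}

\begin{proof}
Number the four gaps next to a chord $x$ as in ${}_1x_2\cdots{}_3x_4$. A bond occupies two gaps of each of its chords:
\[
\begin{array}{l|c|c}
\text{bond}&\text{gaps of }a&\text{gaps of }b\\\hline
\text{crossed } ab\cdots ab&\{2,4\}&\{1,3\}\\
\text{nested } ab\cdots ba&\{2,3\}&\{1,4\}\\
\text{fork } aba&\{2,3\}&\{1,2\}\text{ or }\{3,4\}
\end{array}
\]
Two bonds at the same chord occupy disjoint, hence complementary, pairs of gaps.

It follows that a crossed bond can only meet crossed bonds, and a cluster containing one is an $X_m$. A cluster made of nested bonds is a $Y_m$, and a single chord is $Z_{0,0}$.

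Any other cluster contains a marked fork $a_1ba_1$. A second bond at $a_1$ must be nested, with an outer chord $a_2$. The same holds at $a_2$, and so on. A second bond at $b$ must be a fork $c_1bc_1$ around the other letter $b$, and it continues in the same way. This gives a $Z_{i,j}$.
\end{proof}

Give each chord the weight $u$ and each marked bond the weight $-1$. The total weight of the shapes is
\[
\varphi(u)=\sum_{i,j\ge0}(-1)^{i+j}u^{i+j+1}+2\sum_{m\ge2}(-1)^{m-1}u^m
=\frac{u}{(1+u)^2}-\frac{2u^2}{1+u}.
\]

\begin{Prop}\label{inverse}
The series $C$ and $\varphi$ are inverse to each other under composition.
\end{Prop}

\begin{proof}
Given $(D,S)$, contract every cluster to one chord by replacing each of its blocks with one letter. For each shape this is a succession of the deletions in Lemma~\ref{delete}, so the result lies in $\Cc$.

Conversely, take $D'\in\Cc$ and choose a shape for each non-root chord. Replace the first and second letters of the chord by the first and second blocks of its shape, and mark the pairs of neighbours inside the blocks. By the same lemma the new diagram lies in $\Cc$, and its clusters are the chosen shapes.

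These two operations are mutually inverse. Hence
\[
C(\varphi(u))=\sum_{D\in\Cc}u^{|D|}\sum_{S}(-1)^{|S|}.
\]
The inner sum vanishes as soon as $D$ has a bond. By Lemma~\ref{exists}, the right-hand side is $u$.
\end{proof}

\begin{rem}[The cubic equation]
Clearing denominators in $\varphi(C(z))=z$ gives $C=z+2zC+(z+2)C^2+2C^3$. A combinatorial interpretation of this equation is asked for in \cite{Sim}. Proposition~\ref{inverse} supplies one with signs.
\end{rem}

\subsection{Enumeration of all rooted diagrams}

The next decomposition is classical for unrestricted diagrams \cite{FN}. The identity is also in \cite{Sim}.

\begin{Lem}\label{components}
With $w=zA^2$, we have $A=1+w\,(1+C(w))$.
\end{Lem}

\begin{proof}
In a nonempty rooted diagram, let $K$ be the component of the root, with $k$ chords. Any other chord has all of $K$ on one side, so it lies within one of the $2k$ intervals that follow the letters of $K$. The diagram therefore consists of $K$ and $2k$ rooted diagrams, possibly empty. It is analytic if and only if all these pieces are. Summing $(zA^2)^k$ over $K$ gives the formula.
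\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{1/ The equation.}
Put $u=C(w)$, so that $w=\varphi(u)$. For $v=1+u$ this reads $2v^3+(w-4)v^2+v+1=0$. Lemma~\ref{components} says that $wv=A-1$, so multiplying by $w^3$ gives
\[2(A-1)^3+w(w-4)(A-1)^2+w^2(A-1)+w^3=0.\]
With $w=zA^2$, this is \eqref{sextic}.

\emph{2/ The coefficients.}
Put $p=u-2u^2-2u^3$ and $q=1+u+p$. Then $w=p/(1+u)^2$ and $A=q/(1+u)$, so $z=p/q^2$. In other words $A=H(u)$ and $u=z\psi(u)$, where
\[
H(u)=1+\frac{u}{1+u}-2u^2,\qquad
\psi(u)=\frac{uq^2}{p}=\frac{(1+u)^2}{1-2u-2u^2}+2u+3u^2-2u^3-2u^4 .
\]
Lagrange inversion gives $A_n=\frac1n[u^{n-1}]\,H'(u)\psi(u)^n$ for $n\geq1$, which yields the listed terms.

\emph{3/ The asymptotics.}
The last fraction has positive coefficients and begins $1+4u+11u^2+30u^3+82u^4$. So $\psi$ has positive coefficients. Its radius of convergence is $(\sqrt3-1)/2$. The function $g=\psi/u=q^2/p$ satisfies
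\[g'=-qR/p^2,\qquad R=p'q-2pq'=1-6u-2u^3-20u^4-12u^5.\]
The polynomial $R$ has a unique positive root $\tau$, and $\tau<1/6$. Theorem~\ref{inversion} applies, with $\alpha^{-1}=g(\tau)$. At $\tau$ we have $\psi/\psi''=g/g''=pq/|R'|$.

The only finite pole of $H$ is $-1$, and $|u(z)|\le\tau$ for $|z|\le\alpha$. Also $H'(\tau)=(1+\tau)^{-2}-4\tau>0$. We may therefore compose the expansion of $u$ with $H$, on a smaller $\Delta$-domain, and obtain
\[
A_n\sim a_0\,n^{-3/2}\alpha^{-n},\qquad
a_0=H'(\tau)\sqrt{\frac{p(\tau)\,q(\tau)}{2\pi\,|R'(\tau)|}}.
\]

\emph{4/ The constants.}
At $u_0=0.16267$ one finds
\[p(u_0)=0.101137948387674,\qquad g(u_0)=15.792395988\ldots,\qquad -10^{-7}<R(u_0)<0.\]
As $R'\le-6$ on the positive axis, $0<u_0-\tau<2\cdot10^{-8}$. On $[\tau,u_0]$ we have $0\le g'<10^{-4}$. Hence $\alpha^{-1}=15.79239598\ldots$ and $\alpha=0.063321613\ldots$. Finally $H'(\tau)=0.08907\ldots$, $p(\tau)q(\tau)=0.12781\ldots$ and $|R'(\tau)|=6.5451\ldots$, so $10^3a_0=4.96\ldots$.
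\end{proof}

\begin{rem}[The discriminant]
In \cite{Sim}, $\alpha$ is located among the roots of the discriminant of \eqref{sextic}. For $z\ne0,-1$, each root $u$ of the sextic $p-zq^2$ gives a root $H(u)$ of \eqref{sextic}, which determines $u$ through $1+u=(H-1)/(zH^2)$. So the discriminant can vanish at such a $z$ only if $z=p(u)/q(u)^2$ with $R(u)=0$. It does vanish at the branch point $\alpha$. The other roots of $R$ are about $0.28\pm0.53i$ and $-1.19\pm0.03i$, and they give $|z|\approx0.19$ and $|z|\approx0.92$. Thus $\alpha$ is the nonzero root of least modulus.
\end{rem}

\section{Real algebraic curves}

\subsection{Global topology: from a curve to a word}

\paragraph{Topological types.}
A curve is given by a real homogeneous polynomial $F(x,y,t)$, possibly reducible. We discard repeated factors, which can only lower the degree. Mark all its real singular points, including isolated points and points where the real locus looks smooth. At each of them, pair the two halves of every real branch. The \emph{topological type} is the real locus with these data, up to isotopy of $\RP$. It determines the combinatorial curve of \cite{Sim}.

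\paragraph{Events.}
An \emph{event} is a point with $l$ strands arriving from the left and $r$ strands leaving to the right, together with a pairing of these $l+r=2k$ strands. We allow the following events, each with a \emph{cost} $c$.
\begin{itemize}
\item The two \emph{turns} have $(l,r)=(0,2)$ or $(2,0)$. The point is unmarked and $c=1$.
\item For each $m\ge2$, the \emph{singular events of multiplicity $m$} have $l,r\le m$ and any pairing. The point is marked and $c=m(m-1)$. The integer $m$ is part of the event.
\end{itemize}

\paragraph{Codes.}
A \emph{code} is an integer $n\geq0$ with a sequence $(e_1,h_1),\dots,(e_s,h_s)$ of events and \emph{heights} $h_i\in\N$. It describes a drawing in the strip $[0,\pi]\times\R$. Start on the left with $n$ parallel strands. At step $i$, leave the lowest $h_i$ strands alone and feed the next $l_i$ strands into $e_i$, which replaces them by $r_i$ strands. We require that there be enough strands at each step, and exactly $n$ at the end. The cost of the code is the sum of the costs of its events.

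The map $(\theta,y)\mapsto[\cos\theta:y:\sin\theta]$ glues $(0,y)$ to $(\pi,-y)$ and identifies the resulting M\"obius band with $\RP\setminus\{[0:1:0]\}$. Joining the $n$ final strands to the $n$ initial ones in reverse order, we see that a code determines a topological type. For instance, an oval is given by $n=0$ and two turns at height $0$.

Put $h_0=0$, and call a code \emph{sorted} if $h_i+l_i\ge h_{i-1}$ for $1\le i\le s$.

\begin{Lem}\label{code}
The type of any curve of degree at most $d$ has a sorted code with $n\le d$ and cost at most $d(d-1)$.
\end{Lem}

\begin{proof}
\emph{1/ Sweeping.}
Choose coordinates so that $[0:1:0]$ lies neither on the curve nor on a tangent at a real singular point. Then $F$ is monic in $y$ up to a constant. Being squarefree, it is coprime to $F_y=\partial F/\partial y$. So there are finitely many real points where $F=F_y=0$. Call them \emph{critical}, and arrange that none lies on $t=0$.

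In the strip, the curve is the compact set $F(\cos\theta,y,\sin\theta)=0$. It meets each vertical line at most $d$ times. Away from the critical points it consists of disjoint graphs over the $\theta$-axis.

A smooth critical point is a turn, or else it has one strand on each side and we ignore it. At a singular point of multiplicity $m$ the vertical line is not tangent, so the corresponding root $y$ has multiplicity exactly $m$. By continuity of roots, $l,r\le m$. After a small isotopy the events have distinct abscissas, and reading them from left to right gives a code with $n\le d$.

\emph{2/ Cost.}
The intersection number of two curves at a point is at least the product of their multiplicities \cite[\S3.3]{Ful}. For $F$ and $F_y$ it is thus at least $1$ at a turn, and at least $m(m-1)$ at a point of multiplicity $m$. By B\'ezout's theorem the cost is at most $d(d-1)$.

\emph{3/ Sorting.}
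If $h_i+l_i<h_{i-1}$, then $e_i$ takes place below a strand that passes below $e_{i-1}$. Slide $e_i$ to the left of $e_{i-1}$. This isotopy replaces
\[(e_{i-1},h_{i-1}),\ (e_i,h_i)\qquad\text{by}\qquad(e_i,h_i),\ (e_{i-1},h_{i-1}-l_i+r_i).\]
It preserves $n$ and the cost, and it lowers $(h_1,\dots,h_s)\in\N^s$ in lexicographic order. After finitely many such moves the code is sorted.
\end{proof}

\subsection{Bounding the number of curves by the degree}

\begin{proof}[Proof of Theorem B]
We count the codes of Lemma~\ref{code}. Put $j_i=h_i+l_i-h_{i-1}\ge0$. A code is determined by $n$ and the sequence of pairs $(e_i,j_i)$. It begins and ends with $n$ strands, so $\sum l_i=\sum r_i=\sum k_i$ and $h_s\le n\le d$. Therefore
\[\sum j_i=h_s+\sum l_i\le d+\sum k_i .\]

Give the pair $(e,j)$ the weight $12^{-c(e)}\,2^{k(e)-j}$, and give a sequence the product of the weights of its terms. Each of our codes has weight at least $12^{-d(d-1)}2^{-d}$. The total weight of all finite sequences is $\sum_{s\ge0}W^s$, where
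\[W=\sum_e\sum_{j\ge0}12^{-c(e)}2^{k(e)-j}=2\sum_e 12^{-c(e)}\,2^{k(e)}.\]
We bound the last sum in three parts.
\begin{itemize}
\item The turns contribute $4/12$.
\item In multiplicity $2$ there is one event with $k=0$, and there are three each with $k=1$ and $k=2$. They contribute $(1+6+12)/12^2$.
\item Multiplicity $m\ge3$ contributes less than $b_m=(m+1)^2\,(2m-1)!!\;2^m\,10^{-m(m-1)}$. Since $b_3=0.00192$ and $b_{m+1}<b_m/2$, these contributions total less than $0.004$.
\end{itemize}
Hence $W<2\left(\frac4{12}+\frac{19}{144}+0.004\right)<0.95$ and $\sum_s W^s<20$. There are $d+1$ choices of $n$, so
\[N(d)\le20\,(d+1)\,2^d\,12^{d(d-1)}=20\,(d+1)\,6^{-d}\,12^{d^2}.\]

A singular event has $2k\le 2m\le 2c$ half-edges. A curve can thus be rooted in at most $2d^2$ ways, and the rooted count is still $o(12^{d^2})$.
\end{proof}

\begin{rem}[From $12$ to $10$]
The bound $o(10^{d^2})$ is stated in \cite{Sim} conditionally on a conjecture. It follows from our proof with one more observation. At a double point with a repeated tangent, $F_y$ has that same tangent, so the intersection number is at least $3$ \cite[\S3.3]{Ful}. We may therefore give cost $3$ to every event of multiplicity $2$ except the isolated point and the transverse crossing. With $10$ in place of $12$ we get
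\[W<2\left(\tfrac4{10}+\tfrac5{10^2}+\tfrac{14}{10^3}+0.004\right)<0.95,\]
and so $N(d)\le20\,(d+1)\,2^d\,10^{d(d-1)}$.
\end{rem}

\begin{rem}[Number of edges]
The arXiv version of \cite{Sim} bounds the number of edges of a curve of degree $d$ by $(d-1)(d-2)/2$. This bound fails for $d\geq2$ lines in general position, which have $d(d-1)$ edges. The proof above does not use it, and confirms that the theorem holds as stated.
\end{rem}

\end{document}
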